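\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}

\title{On the cost of computing in arrays of Belousov-Zhabotinsky vesicles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large computations in the hexagonal cellular automaton that
models vesicles filled with sub-excitable Belousov-Zhabotinsky medium.
We prove that any Boolean circuit of size $s$ and depth $d$, with
arbitrary wiring and fan-out, is evaluated by $N=O(s\log s/\log r)$
wave-fragments in a uniform array of $O(rdN)$ vesicles, where
$2\le r\le s$ is a free parameter. Each input is supplied once and the
array runs without external control. For circuits of bounded depth
this trade-off is optimal in the worst case, for every $r$. We also
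find the exact order of the trade-off for almost all Boolean
functions. Two $n$-bit numbers can be added in $O(n)$ vesicles and
multiplied in $O(n\log^3 n\log\log n)$ vesicles, whereas planar
circuits for multiplication have quadratic size.
\end{abstract}

\end{frontmatter}

\section{Introduction}

An excitable chemical computer encodes data in travelling waves and
processes the data where the waves meet. The waves may be guided by
channels made for a particular task, or they may move through a uniform
medium, so that the task is specified by their initial positions
alone~\cite{cbc}. Adamatzky, Holley, Bull and De Lacy
Costello~\cite{source} proposed a uniform medium made of hexagonally
packed vesicles of Belousov-Zhabotinsky (BZ) solution. They derived an
eight-state cellular automaton from Oregonator simulations and listed
its collision gates. They then built the sum and the carry of a one-bit
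adder as two separate patterns, using repeated copies of the inputs.

Later work produced small arithmetic circuits in discs and
droplets~\cite{droplets,holley}, laboratory gates for a one-bit
adder~\cite{costello}, and many-bit adders in purpose-built
channels~\cite{fusion,zhang}. Adders and multipliers have been designed
in other automata~\cite{rda,squier}. The closest general methods come
from lattice gases. Margolus~\cite{margolus} steers signals by streams
of constant particles. Schaeffer~\cite{schaeffer} and Salo and
T\"orm\"a~\cite{salo} evaluate arbitrary circuits, with polynomial
overhead, by auxiliary particles placed in the initial configuration of
specially designed reversible automata. We borrow the idea of
programming by auxiliary particles from these papers.

We know of no published bound on the cost of a general circuit in the
vesicle automaton. This automaton has no stationary patterns and no
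guns, and every collision reduces the number of wave-fragments. Hence
every fragment that a gate will use must be in flight from the start,
and must cross the rest of the computation without disturbing it.
Keeping $s$ gates apart by giving each its own strip of the array costs
about $s^2$ vesicles. In the present paper we reduce this to
$O(sd\log s)$ for circuits of depth $d$, show how to exchange area for
fragments (Proposition~\ref{main}), and prove matching lower bounds for
bounded depth (Proposition~\ref{lower}). The new ingredients are three
junctions whose auxiliary fragments are invisible to all signals, and a
schedule that lets an entire bundle of parallel wires share the time
slots of one wire.

Section~\ref{model} recalls the automaton. The junctions are built in
Sect.~\ref{junctions} and cascaded in Sect.~\ref{cascading}.
Section~\ref{routing} deals with routing. General circuits are treated
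in Sect.~\ref{circuits}, lower bounds in Sect.~\ref{limits} and
arithmetic in Sect.~\ref{arithmetic}. Section~\ref{summary} states the
limitations of the results.

\section{Cellular automaton model}
\label{model}

We use the rule of~\cite[Eq.~(2)]{source} without change. A cell of the
hexagonal lattice is resting, refractory, or excited in one of six
directions. An excited cell is called a \emph{fragment}. It becomes
refractory at the next step and resting at the step after. A fragment
\emph{arrives} at a cell at time $t$ if at time $t-1$ it is a neighbour
of the cell and points at it. A resting cell becomes excited in exactly
three cases: there is one arrival, there are two arrivals with
directions $120^\circ$ apart, or there are three arrivals with
consecutive directions. The new direction is that of the sum of the
arriving velocities.

We need four consequences. At a resting cell a lone fragment
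\emph{passes}, two fragments at $120^\circ$ \emph{fuse}, and two
opposite fragments \emph{annihilate}. A fragment that arrives at a cell
one or two steps after the cell was excited is \emph{blocked}: it
disappears and has no effect.

\begin{assumption}
As in~\cite{source}, all cells are updated synchronously, and the
positions and directions of fragments at time $0$ can be prescribed.
Nothing is added to the array or changed in it afterwards.
\end{assumption}

An \emph{implementation} of $f:\{0,1\}^n\to\{0,1\}^m$ is a regular
hexagon of $V$ cells with absorbing boundary, prepared as follows. Each
variable has one cell of its own, which is excited in a fixed direction
if the variable is {\sc True} and rests otherwise. Some other cells
hold constant fragments, and all remaining cells rest. Each output is
{\sc True} exactly when a fixed cell is excited at a fixed time. We
write $N$ for the number of input cells plus the number of constant
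fragments. Logarithms are binary unless a base is shown.

The cell $(X,Y)$ lies $X$ steps north-east and $Y$ steps south-east of
the origin. An \emph{event} is a triple $(X,Y,t)\in\Z^3$. In one step a
fragment advances by one of the vectors
\[
\begin{array}{lll}
a=(1,0,1)\ \nearrow, & b=(1,1,1)\ \rightarrow, & c=(0,1,1)\ \searrow,\\
\bar a=(-1,0,1)\ \swarrow, & \bar b=(-1,-1,1)\ \leftarrow, &
\bar c=(0,-1,1)\ \nwarrow .
\end{array}
\]
The vectors $a,b,c$ form a basis of $\Z^3$. We put
\[
\phi(X,Y,t)=t+X+Y,\qquad \omega=\bar a+\bar c=3a-4b+3c ,
\]
so that $\phi(\bar a)=\phi(\bar c)=\phi(\omega)=0$.

A \emph{track} is a line, ray or segment of events in one of the six
directions. Two tracks \emph{touch} if they visit a common cell at
times differing by at most $2$. Fragments can affect each other only
where their tracks touch.

\section{Junctions}
\label{junctions}

Signals travel on translates of three lines, called \emph{carriers}:
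\[
A=\{(t+3,-5,t)\},\qquad B=\{(t,t,t)\},\qquad C=\{(5,t-3,t)\}.
\]
Their directions are $a$, $b$ and $c$. A carrier has value $1$ while a
fragment travels on it and value $0$ otherwise. Carriers never touch
each other. Information passes between them through short-lived
fragments, which use the following \emph{short tracks}:
\[
\begin{array}{lll}
\text{type 1:} & P_1=\{(-12-t,\,-12-t,\,t)\}, & -11\le t\le -6,\\
\text{type 2:} & P_2=\{(12-t,\,12-t,\,t)\}, & 4\le t\le 10,\\
\text{type 3:} & P_3=\{(3-t,\,-7-t,\,t)\}, & -5\le t\le 2,\\
               & D=\{(3-t,\,-5,\,t)\}, & -2\le t\le 2.
\end{array}
\]
A \emph{junction} of type 1, 2 or 3 consists of the short tracks of
that type and the \emph{helpers} of that type listed in
Table~\ref{helpers}. Every helper holds a constant fragment. The two
\emph{igniters} are rays that end at the first event of $P_k$. Their
fragments fuse there into a westward \emph{probe}. A \emph{stopper} is
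a full line that visits the last cell of a short track one step before
that track does. Carriers and helpers are called \emph{long tracks}.

\begin{table}[!htb]
\centering
\begin{tabular}{clccrrrr}
\hline
Type & Helper & Direction & Event & $\phi$ & $A$ & $B$ & $C$\\
\hline
1 & igniter & $\bar a$ & $(-1,-1,-11)$ & $-13$ & $4$ & $-10$ & $-19$\\
1 & igniter & $\bar c$ & $(-1,-1,-11)$ & $-13$ & $-3$ & $-10$ & $-6$\\
2 & igniter & $\bar a$ & $(8,8,4)$ & $20$ & $13$ & $-4$ & $-4$\\
2 & igniter & $\bar c$ & $(8,8,4)$ & $20$ & $12$ & $-4$ & $3$\\
2 & stopper & $\bar c$ & $(2,2,9)$ & $13$ & $17$ & $7$ & $-3$\\
3 & igniter & $\bar a$ & $(8,-2,-5)$ & $1$ & $3$ & $7$ & $-3$\\
3 & igniter & $\bar c$ & $(8,-2,-5)$ & $1$ & $-7$ & $-23$ & $3$\\
3 & stopper & $\bar a$ & $(1,-9,1)$ & $-7$ & $-4$ & $20$ & $3$\\
3 & stopper & $\bar c$ & $(1,-5,1)$ & $-3$ & $3$ & $-6$ & $-4$\\
\hline
\end{tabular}
\caption{Helpers, each given by its direction and one of its events.
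The last three columns are the values of the forms~(\ref{forms}).}
\label{helpers}
\end{table}

Each of the following forms vanishes on the carrier of its column and
is constant in the direction of its row:
\begin{equation}
\begin{array}{c|ccc}
 & A & B & C\\ \hline
\bar a & Y+5 & t+X-2Y & t+X-Y-8\\
\bar c & t-X+Y+8 & t-2X+Y & X-5
\end{array}
\label{forms}
\end{equation}
The coefficient of $t$ is always $0$ or $1$. So a helper can touch a
carrier only if the corresponding value has modulus at most $2$. All
values in the table have modulus between $3$ and $23$. Pairs of
carriers are separated in the same way:
\begin{equation}
\begin{array}{lll}
t-X & \text{is $-3$ on $A$} & \text{and $0$ on $B$,}\\
t-Y & \text{is $0$ on $B$} & \text{and $3$ on $C$,}\\
t-X-Y & \text{is $2$ on $A$} & \text{and $-2$ on $C$.}
\end{array}
\label{carrierforms}
\end{equation}

\subsection{One junction}

\begin{proposition}
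\label{single}
A junction changes the values of $\langle A,B,C\rangle$ as follows:
\[
\begin{array}{ll}
\text{type 1:} & \langle x,1,z\rangle\to\langle x,x,z\rangle,\\
\text{type 2:} & \langle x,y,1\rangle\to\langle x,0,y\rangle,\\
\text{type 3:} & \langle x,y,z\rangle\to\langle x\overline z,y,0\rangle.
\end{array}
\]
All interactions occur at times $|t|\le 11$. Afterwards fragments
remain only on carriers and stoppers.
\end{proposition}

\begin{proof}
Parallel helpers of one junction have no common cell. Non-parallel
helpers have values of $\phi$ at least $4$ apart, except for the two
igniters, whose only common cell is the one where they fuse. Carriers
touch no long track. It remains to examine the cells of the short
tracks. The igniters visit only the first cell of $P_k$.

\emph{Type 1.} The track $P_1$ has no cell in common with $C$. It
visits $(-5,-5)$ at time $-7$, and $A$ visits this cell at time $-8$.
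If $x=1$ the probe is blocked there. The fragment on $B$ then reaches
$(-5,-5)$ three steps after $A$, and reaches the earlier cells of the
probe at least four steps after the probe, so it passes. If $x=0$ the
probe and the fragment on $B$ annihilate at $(-6,-6,-6)$.

\emph{Type 2.} The track $P_2$ has no cell in common with $A$. If
$y=1$, the probe and the fragment on $B$ annihilate at $(6,6,6)$, and
the fragment on $C$ passes. If $y=0$, the probe excites $(5,5)$ at time
$7$ and blocks the fragment on $C$, which arrives at time $8$. The
stopper then blocks the probe at $(2,2,10)$.

\emph{Type 3.} Neither short track has a cell in common with $B$. The
track $P_3$ shares $(5,-5)$ with $A$, at times $-2$ and $2$, and shares
$(1,-9)$ with the $\bar c$-stopper, at times $2$ and $5$. So it touches
neither. Of the helpers, only the $\bar c$-stopper visits a cell of
$D$. If $z=0$, the probe runs to $(1,-9,2)$ and is blocked by the
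$\bar a$-stopper. If $z=1$, the probe fuses with the fragment on $C$ at
$(5,-5,-2)$, and the product travels south-west on $D$. For $x=1$ it
annihilates with the fragment on $A$ at $(3,-5,0)$. For $x=0$ it is
blocked by the $\bar c$-stopper at $(1,-5,2)$.
\end{proof}

\subsection{Many junctions}

To \emph{place} a carrier or a junction at $g\in\Z^3$ is to translate
it by $50g$.

\begin{proposition}
\label{many}
Place any finite set of distinct carriers and any finite set of
junctions, subject to the following condition:
\begin{itemize}
\item[$(*)$] if two different junctions are placed at $g$ and $g'$ and
$\phi(g)=\phi(g')$, then they have the same type and $g-g'$ is a
non-zero integer multiple of $\omega$.
\end{itemize}
Then a junction placed at $g$ acts on $A+50g$, $B+50g$ and $C+50g$ as
in Proposition~\ref{single}, and there are no other interactions.
\end{proposition}

\begin{proof}
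We show that tracks touch only as they do in a single junction.
Induction on time then gives the statement. A carrier that has not been
placed has value $0$.

\emph{A carrier and a non-parallel long track.} Placement changes the
values of (\ref{forms}) and (\ref{carrierforms}) by multiples of $50$.
Gaps of modulus between $3$ and $23$ therefore keep modulus at least
$3$, and the tracks do not touch.

\emph{Non-parallel helpers of different junctions.} The values of
$\phi$ in Table~\ref{helpers} differ by at most $33$, so touching
requires $\phi(g)=\phi(g')$. By $(*)$ the types agree and
$g-g'=m\omega$ with $m\ne0$. By the table both helpers must be
igniters. They then have equal values of $\phi$, so they can touch only
at a common event. Say the $\bar a$-igniter belongs to $g$, and let the
common event lie $\lambda\ge0$ steps before its end and $\mu\ge0$ steps
before the end of the $\bar c$-igniter. Then
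\[
50m(\bar a+\bar c)=\lambda\bar a-\mu\bar c .
\]
This forces $\lambda=50m=-\mu$, so $m=0$, a contradiction.

\emph{The remaining pairs.} Before placement, every event of a short
track and at least one event of every long track has all coordinates of
modulus at most $11$. Different junctions are placed at different
points, so their short tracks do not touch. Suppose that a long track
of direction $u=(u_1,u_2,1)$ placed at $g'$ touches a short track, or a
parallel long track, placed at $g$. The projection
$\pi(X,Y,t)=(X-u_1t,\,Y-u_2t)$ has kernel $\Z u$. Both coordinates of
$50\pi(g-g')$ have modulus at most $22+22+2<50$, so $g-g'\in\Z u$. If
the long track is a carrier, it therefore coincides with the carrier of
the same direction placed at $g$. If it is a helper, then
$\phi(g)=\phi(g')$. Since $\omega$ is not parallel to $u$, condition
$(*)$ shows that both tracks belong to one junction.
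\end{proof}

\section{Cascading}
\label{cascading}

A {\sc nor} circuit is an acyclic network whose nodes are inputs and
{\sc nor} gates. Fan-in and fan-out are arbitrary, and a gate with no
incoming wire is {\sc True}. A \emph{drawing} puts the nodes at
distinct integer points $(i,p)$, with column $1\le i\le M$ and height
$0\le p<H$, so that every wire runs from some $(i,p)$ to some
$(j,p+\sigma)$ with
\[
j>i,\qquad |\sigma|\le j-i .
\]
Wires may cross each other and pass over nodes. The set of all wires
with a given triple $(i,j,\sigma)$, if non-empty, is a \emph{ribbon}.
The \emph{extent} of a drawing with $\rho$ ribbons is $E=M+H+\rho$. A
ribbon counts once, however many wires it contains.

\begin{proposition}
\label{layout}
A {\sc nor} circuit with $v$ nodes, $e$ wires and a drawing of extent
$E$ has an implementation with $N=v+11e$, $V=O(E^2)$ and running time
$O(E)$.
\end{proposition}

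\begin{proof}
\emph{Nodes.} Let $\delta_i$ be the number of ribbons that start or end
in column $i$. Put $T_1=1$ and $T_{i+1}=T_i+1+\delta_i+\delta_{i+1}$,
so that $T_M\le M+4\rho$. For the node $(i,p)$ place a carrier $A$ at
\[
G(i,p)=T_i\,(16a+5b+4c)+p\,\omega .
\]
The $b$- and $c$-coordinates of this point are $T_i(5,4)+p(-4,3)$, so
different nodes have different carriers.

\emph{Wires.} For a ribbon $(i,j,\sigma)$ put
$\Delta=T_j-T_i\ge|\sigma|$. We give the ribbon an integer delay $\xi$
with $0<\xi<12\Delta$, chosen below. For its wire that leaves $(i,p)$,
place junctions of types 1, 2 and 3 at
\[
g_1=G(i,p)+\xi a,\quad
g_2=g_1+(5\Delta-4\sigma)b,\quad
g_3=g_2+(4\Delta+3\sigma)c .
\]
Place a carrier $B$ at $g_1$ and a carrier $C$ at $g_2$. We have
\[
G(j,p+\sigma)=g_3+(16\Delta+3\sigma-\xi)a .
\]
Thus the path from $G(i,p)$ through $g_1,g_2,g_3$ to $G(j,p+\sigma)$
has four legs of positive length, in directions $a,b,c,a$.

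\emph{Delays.} At the point $xa+yb+zc$ we have $\phi=2x+3y+2z$. Define
also $\chi=x-z$, which vanishes on $b$ and $\omega$, and $\psi=4x+3y$,
which vanishes on $c$ and $\omega$. The five \emph{labels}
\[
\phi(g_1),\quad\phi(g_2),\quad\phi(g_3),\quad\chi(g_1),\quad\psi(g_2)
\]
are the same for all wires of a ribbon, and each is a strictly
increasing function of $\xi$. Positivity of the four legs and the
identity $\chi(g_1)=12T_i+\xi$ give
\begin{equation}
\begin{gathered}
55T_i<\phi(g_1)<\phi(g_2)<\phi(g_3)<55T_j,\\
12T_i<\chi(g_1)<12T_j,\qquad 79T_i<\psi(g_2)<79T_j .
\end{gathered}
\label{windows}
\end{equation}

We choose the delays so that no two ribbons share a $\phi$-label, a
$\chi$-label or a $\psi$-label. Treat the ribbons in order of
non-decreasing $\Delta$. By~(\ref{windows}), an earlier ribbon can
conflict with the current one only if its interval overlaps
$(T_i,T_j)$. As that interval is no longer than $(T_i,T_j)$, the
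earlier ribbon has an end in one of the columns $i,\dots,j$. There are
at most $\delta_i+\dots+\delta_j\le\Delta-1$ such ribbons. Each
excludes at most $9+1+1=11$ of the $12\Delta-1$ possible delays, so a
delay remains available.

Junctions with equal $\phi$ now have the same ribbon and type, and
their positions differ by a non-zero multiple of $\omega$. So $(*)$
holds. The carriers $B$ of different ribbons are distinguished by
$\chi$, and the carriers $C$ by $\psi$. Within a ribbon they are
distinct because $\omega$ is parallel to neither $b$ nor $c$. Hence
Proposition~\ref{many} applies.

\emph{Evaluation.} All junctions act at positive times. At time $0$ put
a fragment on every helper and every carrier, except that the carrier
of an input holds the value of that input. These fragments occupy
distinct cells, since no tracks touch at time $0$. A wire uses two
carriers and $2+3+4$ helpers, so $N=v+11e$.

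By Proposition~\ref{single}, a wire copies the value of its source to
its own $B$, leaving the source unchanged. It then moves the value to
its own $C$, and finally erases the fragment of its target if the value
is $1$. No junction changes the third carrier at its position. On the
carrier of a node $(i,p)$ all incoming wires act before the time of
$50G(i,p)$, and all outgoing wires act after it. By induction on the
column, the carrier of every gate ends with the {\sc nor} of its
arguments.

All outputs can be read at time $50(25T_M+2H)=O(E)$. Up to that time
every track stays within distance $O(E)$ of the origin, so a hexagon of
radius $O(E)$ suffices.
\end{proof}

With one node per column, this already implements every circuit of $s$
two-input gates and inputs with $N=O(s)$ and $V=O(s^2)$. To save area
we must gather the wires into wide ribbons.

\section{Routing}
\label{routing}

A \emph{bank} of size $n$ and height $L$ is a block of
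$\lceil n/L\rceil$ consecutive columns. Its place $u$, for $0\le u<n$,
lies in column $\lfloor u/L\rfloor$ of the block at height $u\bmod L$.
Places may be vacant. Banks are arranged from left to right in the
order of evaluation. Unless stated otherwise, each has $L$ empty
columns on either side.

A \emph{link} of length $e$ is a set of wires from places $u$ of one
bank to places $u+u_0$ of a later bank, where $u_0$ is fixed and $u$
ranges over a subset of $e$ consecutive integers. Let the heights be
$L$ and $L'$. The empty columns guarantee $|\sigma|\le j-i$. Cutting
the link wherever either bank starts a new column shows that it uses at
most
\begin{equation}
3+e/L+e/L'
\label{link}
\end{equation}
ribbons.

Any function of at most two arguments is the {\sc nor} of the minterms
on which it vanishes, and a minterm is a {\sc nor} of literals. So
$O(1)$ banks and links apply gates place by place to two intervals of
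places, and the gate may vary from place to place. For banks of size
$n$ and height $L\ge\sqrt n$ this adds $O(n)$ nodes and wires and
$O(L)$ to the extent.

The network in the next proof is the classical generalised connector,
made of two Bene\v{s} networks and a copying
network~\cite{benes,thompson}. What we need is the bound on its extent.

\begin{proposition}
\label{router}
Let $n\ge2$, let $q\ge2$ be a power of two, let
$k=\lceil\log_q n\rceil$, and let $L$ be the least power of two with
$L\ge q\sqrt{kn}$. For every map $h$ of $\{0,\dots,n-1\}$ into itself
there is a drawing with $O(kn)$ nodes and wires and extent $O(L)$, made
of banks of height $L$, in which place $u$ of the last bank receives
the value at place $h(u)$ of the first.
\end{proposition}

\begin{proof}
Use banks of size $q^k<qn$, and write place numbers with digits
$0,\dots,k-1$ in base $q$. In a \emph{step on digit $l$}, every node of
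the next bank has one incoming wire, from a place of the current bank
whose number differs at most in digit $l$.

Every permutation takes $2k-1$ steps, on the digits
$k-1,\dots,1,0,1,\dots,k-1$. For $k=1$ this is clear. For $k>1$ regard
each item as an edge joining the lower $k-1$ digits of its source to
those of its destination. This bipartite multigraph is $q$-regular, so
by K\"onig's theorem it splits into $q$ perfect matchings. The first
step replaces the top digit of each item by the number of its matching.
The lower digits are then permuted by induction, for all matchings in
parallel. The last step sets the top digit.

A map $h_0$ with $h_0(u+1)-h_0(u)\in\{0,1\}$ takes $k$ steps. Route
from $h_0(u)$ to $u$ by setting the digits from the top down. Suppose
the routes to $u$ and $u'$ meet just after digit $l$ has been set. Then
$|u-u'|<q^l$, so $|h_0(u)-h_0(u')|<q^l$. Also
$h_0(u)\equiv h_0(u')\pmod{q^l}$. Hence $h_0(u)=h_0(u')$, and the two
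routes have coincided so far.

For general $h$, permute the required values into an initial interval,
make the required numbers of copies by a map $h_0$, and permute again.
This uses each digit at most five times. Every step negates the values,
so we add an identity step if the number of steps is odd. After the
first bank we keep only nodes on the routes to the $n$ final places.
There are at most $n$ of them in each bank.

A step changes place numbers by one of $2q-1$ amounts. For each amount
and each source column there are at most two ribbons. So the total
number of ribbons and bank columns is
\[
O\bigl(kq\,(qn/L+1)\bigr)=O(L+kq)=O(L),
\]
where we used $k\le n$. Between consecutive banks we insert only as
many empty columns as the largest change of height in that step. For
digit $l$ this change is less than $\min(q^{l+1},L)$. It is zero if
$q^l\ge L$, because $q$ and $L$ are powers of two. These bounds sum to
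at most $3L$ over all digits, so $15L$ empty columns suffice inside the
network.
\end{proof}

\section{Boolean circuits}
\label{circuits}

From now on a circuit has arbitrary gates with at most two arguments,
and unrestricted fan-out. Its size is the number of inputs and gates. A
\emph{layering} divides the nodes into non-empty layers $0,1,\dots$,
with the inputs in layer $0$, so that every wire goes to a later layer.
Wires may skip layers. The \emph{width} $w_l$ is twice the number of
nodes in layer $l$ plus the number of wires that leave it.

\begin{proposition}
\label{layers}
Suppose a layering has total width $W=\sum_l w_l$, and $P$ pairs of
layers are joined by wires. Let $r\ge2$ and $k=1+\log W/\log r$. Then
the circuit has an equivalent {\sc nor} circuit with $O(kW)$ nodes and
wires and a drawing of extent
\[
O\Bigl(\sqrt{rk}\,\sum_l\sqrt{w_l}+P\Bigr).
\]
\end{proposition}

\begin{proof}
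Let $q$ be the least power of two with $q^2\ge r$. Let
$L_l=O(\sqrt{rkw_l})$ be the height given by Proposition~\ref{router}
for $n=w_l$. Each layer receives a block of banks of height $L_l$.

The first bank of the block holds the incoming wires, sorted by source
layer. A routing network brings the arguments of the $u$th gate to
places $2u$ and $2u+1$. The gates are applied place by place. A second
routing network produces one value for each outgoing wire, sorted by
target layer. Unused places among the first $w_l$ are filled with
constants. Layer $0$ needs only the second network. The block has
$O(kw_l)$ nodes and wires and adds $O(L_l)$ to the extent.

The wires between two given layers now occupy an interval at both ends,
so they form one link. The negation caused by this link is absorbed in
the receiving gates. By~(\ref{link}) all these links together use at
most $3P+2\sum_l w_l/L_l=O(P+\sum_lL_l)$ ribbons.
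\end{proof}

Our main result follows.

\begin{proposition}
\label{main}
For every circuit of size $s$ and depth $d\ge1$, and every $r$ with
$2\le r\le s$, there is an implementation with
\[
N=O\Bigl(\frac{s\log s}{\log r}\Bigr),\qquad
V=O\Bigl(rd\,\frac{s\log s}{\log r}\Bigr)
\]
and running time $O(\sqrt V)$. The implied constants are absolute.
\end{proposition}

\begin{proof}
Layer the circuit by depth. To reduce $P$ we use the standard midpoint
shortcuts on a path~\cite{alon}. For a wire from layer $l$ to layer
$l'$, let $m$ be the integer in $(l,l']$ divisible by the highest power
of two, say $2^\nu$. Then $m-l\le2^\nu$ and $l'-m<2^\nu$. If $m<l'$,
subdivide the wire by an identity gate in layer $m$. For each $\nu$
there are at most $d/2^\nu$ such integers $m$, each with at most
$2^{\nu+1}$ partners $l$ or $l'$. Hence $P\le2d(1+\log d)$.

The new circuit has at most $3s$ nodes and $4s$ wires. So also
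$P\le4s$, and $2s\le W\le10s$. Taking the geometric mean of the two
bounds on $P$, and using $rk\ge\log s\ge\log d$, we get
$P=O(\sqrt{rksd})$. By the Cauchy--Schwarz inequality,
$\sum_l\sqrt{w_l}\le\sqrt{10s(d+1)}$. Proposition~\ref{layers} thus
gives $O(ks)$ nodes and wires and extent $O(\sqrt{rksd})$, where
$k=O(\log s/\log r)$. Apply Proposition~\ref{layout}.
\end{proof}

The choice $r=2$ gives $V=O(sd\log s)$. For fixed $0<\varepsilon\le1$,
the choice $r=s^\varepsilon$ gives $O(1)$ fragments per gate and
$V=O(s^{1+\varepsilon}d)$. When the widths of the layers decrease
geometrically, the factor $d$ disappears. This happens for the circuits
in Shannon's method of synthesis~\cite{shannon}.

\begin{proposition}
\label{allfunctions}
For $2\le r\le2^n$, every function $\{0,1\}^n\to\{0,1\}$ has an
implementation with $N=O(2^n/\log r)$ and $V=O(r2^n/\log r)$.
\end{proposition}

\begin{proof}
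We may assume $n\ge4$. Choose $m$ with $n/4<2^m\le n/2$. A selector
$xy+\overline xz$ takes three gates in two layers. Compute each of the
at most $2^{n/2}$ functions of the first $m$ variables by its own tree
of selectors. This takes $O(n2^{n/2})$ gates in $O(\log n)$ layers.
Then select the required subfunction by one more tree, which is
controlled by the other variables and has $2^{n-m}=O(2^n/n)$ leaves.

The input layer and the last layer of the first part have width
$O(2^n/n)$. The other layers of the first part have width
$O(n2^{n/2})$. In the final tree the widths decrease geometrically from
$O(2^n/n)$. Hence $W=O(2^n/n)$, $\sum_l\sqrt{w_l}=O(\sqrt{2^n/n})$,
$P=O(n^2)$ and $k=O(n/\log r)$. Apply Propositions~\ref{layers}
and~\ref{layout}.
\end{proof}

\section{Limits of compactness}
\label{limits}

It was observed in~\cite{source} that activity in a bounded array dies
out. We need a quantitative form of this observation.

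\begin{proposition}
\label{lifetime}
A hexagon of radius $R$ with $V$ cells contains no fragment at any time
$t\ge(2R+1)(1+\log V)$.
\end{proposition}

\begin{proof}
A fragment makes at most $2R$ steps in one direction. So every fragment
present at time $t+2R+1$ descends from a fusion after time $t$, and has
at least two ancestors at time $t$. Every fragment has at most one
successor, so these sets of ancestors are disjoint. The number of
fragments therefore at least halves every $2R+1$ steps.
\end{proof}

The lower bounds follow by Shannon's counting method~\cite{shannon}.
They apply to all implementations, whether or not these use our
junctions. Let $\mathcal F_n$ be the set of functions with $n$ inputs
and $n$ outputs in which every output is a disjunction of eight
distinct inputs. They have circuits of size $8n$ and depth $3$.

\begin{proposition}
\label{lower}
Put $S=n\log n$ for the class $\mathcal F_n$, and $S=2^n$ for the class
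of all functions $\{0,1\}^n\to\{0,1\}$. For all but a fraction $o(1)$
of either class, every implementation satisfies
\[
N\log(20V/N)>S/8 .
\]
In particular $V=\Omega(S)$. Moreover, for fixed $\kappa>0$ and any
$r\ge2$, the bound $V\le r^\kappa S$ implies $N=\Omega(S/\log r)$.
\end{proposition}

\begin{proof}
We count the implementations with $n$ inputs, a given number $m\le n$
of outputs, and $N\log(20V/N)\le J$. The function $x\log(20V/x)$
increases on $(0,V]$, and $1\le n\le N\le V$. Therefore
\[
20V\le2^J,\qquad (20V)^n\le2^Jn^n .
\]
There are at most $2^{2J}$ pairs $(V,N)$. For each pair the constant
fragments can be chosen in at most $\binom V{N-n}6^{N-n}\le2^J$ ways,
because $\binom Vj6^j\le(20V/j)^j$ for $j\ge1$. The inputs can be
placed in at most $(6V)^n$ ways. By Proposition~\ref{lifetime} we may
take all reading times to be at most $V^2$, so the outputs can be
specified in at most $(2V^3)^n$ ways. Since
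$(12V^4)^n\le2^{4J}n^{4n}$, at most $2^{7J}n^{4n}$ functions are
implemented.

Take $J=S/8$. The count is then a vanishing fraction of
$|\mathcal F_n|=\binom n8^n=2^{(8-o(1))n\log n}$ in the first case and
of $2^{2^n}$ in the second. This proves the inequality. By
monotonicity it gives $V\log20>S/8$.

Finally let $V\le r^\kappa S$ and $N=\varepsilon S/\log r$ with
$\varepsilon\le1$. Then
\[
\frac18<\varepsilon\,\frac{\log(20r^\kappa\log r/\varepsilon)}{\log r}
\le\varepsilon\bigl(\kappa+6+\log(1/\varepsilon)\bigr),
\]
so $\varepsilon$ is bounded below by a positive constant that depends
only on $\kappa$.
\end{proof}

Thus, for each fixed depth $d\ge3$, the worst-case area of circuits of
size $s$ is $\Theta(s\log s)$. At the area allowed by
Proposition~\ref{main}, the worst-case number of fragments is
$\Theta(s\log s/\log r)$, for every $r$. Likewise, almost all functions
of $n$ variables have least area $\Theta(2^n)$, and need
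$\Theta(2^n/\log r)$ fragments at the area allowed by
Proposition~\ref{allfunctions}.

\section{Binary arithmetic}
\label{arithmetic}

\subsection{Addition}

\begin{proposition}
Two $n$-bit numbers and a carry can be added with $V=O(n)$, $N=O(n)$
and running time $O(\sqrt n)$. Each of these orders is optimal.
\end{proposition}

\begin{proof}
We draw the parallel prefix circuit of~\cite{ladner}, which needs no
routing networks. Pad $n$ to a power of two. For input bits $x_i,y_i$
let $F_i(z)$ be the majority of $x_i,y_i,z$. Store $F_i(0)$ and
$F_i(1)$ in two banks. The carries satisfy $z_{i+1}=F_i(z_i)$.

Form the $n/2$ compositions $F_{2i+1}\circ F_{2i}$, find the carries
$z_{2i}$ from them recursively, and set $z_{2i+1}=F_{2i}(z_{2i})$. At
the bottom of the recursion one map remains. There we return the
incoming carry, and apply the map to it to obtain the outgoing carry.
The sum bits are $x_i\oplus y_i\oplus z_i$.

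At every level store index $i$ at the place obtained by reversing its
binary digits. Even indices then fill the first half of a bank and odd
indices the second half, both in the order used at the next level. So a
level of size $m$ needs $O(1)$ banks of height $\lceil\sqrt m\rceil$
and $O(1)$ links. It adds $O(m)$ nodes and wires and $O(\sqrt m)$ to
the extent. Sum over $m=n,n/2,\dots,1$ and apply
Proposition~\ref{layout}.

Conversely, $V\ge N\ge2n$. The outgoing carry depends on all inputs,
and only $O(t^2)$ cells can influence a given cell in $t\ge1$ steps. So
the time is $\Omega(\sqrt n)$.
\end{proof}

\subsection{Multiplication}

\begin{proposition}
Two $n$-bit numbers can be multiplied with
$V=O(n\log^3n\log\log n)$ and running time $O(\sqrt V)$.
\end{proposition}

\begin{proof}
The Sch\"onhage--Strassen method gives circuits of size
$O(n\log n\log\log n)$ and depth $O(\log n)$; see~\cite{ss}
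and~\cite[Ch.~3]{wegener}. Apply Proposition~\ref{main} with $r=2$.
\end{proof}

The bit of weight $2^{n-1}$ in the product depends on all inputs, so
both area and time are optimal up to powers of $\log n$. For
comparison, every planar Boolean circuit for $n$-bit multiplication has
$\Omega(n^2)$ nodes~\cite{lipton}. This covers any planar network of
channels in which each junction acts once as a gate of bounded size, as
the junctions of~\cite{fusion} do during one addition. The vesicle
array escapes the bound because a vesicle transmits many unrelated
signals at different times.

\section{Summary}
\label{summary}

The automaton of~\cite{source} was known to support collision gates and
a one-bit adder. We have shown that the same rule evaluates every
Boolean circuit from a single copy of its inputs, and does so in nearly
linear area when the depth is polylogarithmic. For bounded depth, and
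for almost all Boolean functions, we have found the least area and the
number of fragments needed at a given area, up to constant factors.

The results are theorems about the automaton, and we report no
simulations or experiments. They rely on exact synchrony and on
blocking by a recently excited cell. Whether a chemical array can
maintain both over long distances is not addressed here. The constants
were chosen to make the proofs easy to check. They are large, so for a
few bits the hand-made patterns of~\cite{source} are far smaller.

We have not shown that the factor $d$ in Proposition~\ref{main} is
necessary. Removing it would have a strong consequence. By
Proposition~\ref{lifetime}, a function implemented in $V$ cells has a
circuit of depth $O(\sqrt V\log V)$. A bound $V=O(s^{2-\varepsilon})$
for all circuits of size $s$ would therefore give each of them an
equivalent circuit of depth $O(s^{1-\varepsilon/2}\log s)$.

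\end{document}
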